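\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\RR}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\bu}{\mathbf u}
\newcommand{\tu}{\tilde{\mathbf u}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\mN}{\mathcal N}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The optimal gap for very weak solutions]{The optimal gap for very weak solutions to parabolic double-phase systems with $p>n$}
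\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>n$ we find the threshold $q_*$ up to which very weak solutions to parabolic double-phase systems have locally finite energy. Self-improvement holds for $q<q_*$. It fails for $q>q_*$, even for bounded solutions of the scalar model equation. The threshold is explicit, exceeds $p+\alpha$, and depends on the H\"older exponent of the coefficient in time.
\end{abstract}
\maketitle

\section{Introduction}
We consider parabolic systems modelled on
\begin{equation}\label{model}
u_t-\dv(|\na u|^{p-2}\na u+a(z)|\na u|^{q-2}\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\RR^n$ is a bounded domain and $n\ge2$. The natural energy density is $H(z,|\na u|)$, where $H(z,s)=s^p+a(z)s^q$. We ask for which $q$ the integrability of $H(z,|\na u|)^\delta$, with $\delta<1$ close to one, forces the energy to be locally finite.

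For $p$-growth, this self-improvement is due to Iwaniec and Sbordone \cite{IS} and Lewis \cite{L} in the elliptic case, and to Kinnunen and Lewis \cite{KL} in the parabolic case. Elliptic double-phase systems were treated by Baasandorj, Byun and Kim \cite{BBK}; see also \cite{Kai}. Our starting point is the theorem of Kim and S\"arki\"o \cite{KS}. They proved the parabolic result for $a\in C^{\alpha,\alpha/2}$, $u\in C(0,T;L^2)$ and
\[
2<p<q<p+\frac{2\alpha}{n+2}.
\]
Up to its endpoint, this is the range of the higher integrability theorems for finite energy solutions in \cite{KKM,KKS,HO1}. Larger gaps are known for finite energy solutions with extra a priori regularity. The bound $q\le p+\alpha$ suffices for bounded solutions \cite{KO}, and H\"older continuous solutions are studied in \cite{SS,Oh}.

For elliptic problems with $p>n$, Balci, Diening and Surnachev \cite{BDS} found Lavrentiev gaps when $q>p+\alpha\frac{p-1}{n-1}$. H\"ast\"o and Ok \cite{HO2} recently proved density of smooth functions in the complementary range. The threshold for our problem turns out to be smaller.

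We study maps $u:\Omega_T\to\RR^N$, $N\ge1$, satisfying
\begin{equation}\label{eq}
u_t-\dv\mathcal A(z,\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F).
\end{equation}
Here $H(z,|F|)\in L^1(\Omega_T)$, and $\mathcal A$ is a Carath\'eodory field with
\begin{equation}\label{structure}
\mathcal A(z,\xi)\cdot\xi\ge L_1H(z,|\xi|),\qquad |\mathcal A(z,\xi)|\le L_2(|\xi|^{p-1}+a(z)|\xi|^{q-1})
\end{equation}
for constants $0<L_1\le L_2$. We assume that $a\ge0$ and
\begin{equation}\label{holder}
|a(x,t)-a(y,s)|\le[a]\,(|x-y|^\alpha+|t-s|^\beta),
\end{equation}
where
\begin{equation}\label{range}
p>n,\qquad 0<\alpha\le1,\qquad \alpha/p<\beta\le1.
\end{equation}
The usual class $C^{\alpha,\alpha/2}$ is the case $\beta=\alpha/2$. Let $q_*$ be the solution $q>p+\alpha$ of
\begin{equation}\label{qstar}
\frac{p-1}{q-p}=\frac{n-1}{\alpha}+\frac1\beta\Big(1-\frac n{q-\alpha}\Big).
\end{equation}
It exists and is unique: the left side decreases to zero, the right side increases, and at $q=p+\alpha$ the left side is the larger one by \eqref{range}.

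\begin{definition}
Let $1-1/q<\delta<1$. A map $u\in L^1(0,T;W^{1,1}(\Omega,\RR^N))$ is a very weak solution with exponent $\delta$ if $H(z,|\na u|)^\delta\in L^1(\Omega_T)$ and \eqref{eq} holds in the sense of distributions.
\end{definition}

Write $\mathit{data}=(n,N,p,q,\alpha,\beta,L_1,L_2,[a])$ and $Q_R=B_R(x_0)\times(t_0-R^2,t_0+R^2)$.

\begin{theorem}\label{main}
Assume \eqref{structure}--\eqref{range} and $p<q<q_*$. There exist $\delta_0<1$ and $c$, depending only on $\mathit{data}$, with the following property. If $u\in L^\infty(0,T;L^2(\Omega,\RR^N))$ is a very weak solution with exponent $\delta>\delta_0$, then
\[
\iint_{Q_R}H(z,|\na u|)\,dz\le c\iint_{Q_{2R}}\Big(H\Big(z,\frac{|u-u_0|}R\Big)+\frac{|u-u_0|^2}{R^2}+H(z,|F|)\Big)dz<\infty
\]
for all $Q_{2R}\Subset\Omega_T$ with $R\le1$ and all $u_0\in\RR^N$. In particular, $u$ is a local weak solution.
\end{theorem}

\begin{theorem}\label{sharp}
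Assume \eqref{range} and $q>q_*$. On $(-1,1)^n\times(-1,1)$ there exist $a\ge0$ satisfying \eqref{holder}, a field $F$ with $H(z,|F|)\in L^1$, and a bounded scalar distributional solution $u\in C([-1,1];L^2)$ of \eqref{model} such that $H(z,|\na u|)^\delta\in L^1$ for every $\delta\in(0,1)$, but $H(z,|\na u|)$ is not integrable in any neighborhood of the origin.
\end{theorem}

For $\beta=\alpha/2$ we have
\[
p+\alpha\max\Big\{1,\frac{p-1}{n+1}\Big\}<q_*<p+\alpha\frac{p-1}{n-1}.
\]
Thus the admissible gap grows linearly in $p$, with no hypothesis on $u$ beyond those of \cite{KS}. For example, if $n=2$, $\alpha=1$ and $p=10$, the bound $q<10.5$ becomes $q<q_*\approx13.36$. For $n=2$ our assumption on $p$ is that of \cite{KS}. We do not treat $p\le n$, and we leave the endpoint $q=q_*$ open.

In our range the two phases need not be comparable on intrinsic cylinders, so the phase analysis of \cite{KS} is unavailable. Instead, a square function in time turns \eqref{eq} into a Hilbert space valued elliptic system on each time-slice. Its unbounded zero order part is skew-symmetric, and cancels when weighted means are subtracted. On each slice we combine a Lipschitz truncation with a cut-off of the set where the energy concentrates. The cut-off is built in a metric adapted to the solution.

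Several ingredients are borrowed. Integration over truncation levels goes back to \cite{L}, and weighted means appear in the truncation of \cite{DSSV}. The fact that, for $p>n$, the concentration set has a small image underlies \cite{HO2}. We also use the iteration of Rubio de Francia \cite{GR}, the argument of Cartan's lemma, the ball construction of Jerrard and Sandier \cite{J,S}, and the analytic family argument of Coifman, Rochberg and Weiss \cite{CRW}. The example uses Cantor barriers as in \cite{BDS}, which we switch on and off in time.

\section{Preliminaries and setup of the proof}
\subsection{Notation}
The constants $c,C$ and those in $\lesssim$, $\approx$ depend only on $\mathit{data}$. The proof uses a parameter $\la\to\infty$, always assumed large, and $o(1)$ refers to this limit. Constants $C_u$ may depend on everything except $\la$. Integrals without a domain are over $\RR^n$ or $\RR^{n+1}$. We often omit $z$ in $H$ and set
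\[
H^*(z,s)=\min\{s^{p'},a(z)^{1-q'}s^{q'}\}.
\]
For a continuous $f$ and a $1$-Lipschitz function $\rho\ge0$ on $\RR^n$, let $f_\rho(x)$ be the mean of $f$ over $B_{\rho(x)}(x)$, with $f_\rho=f$ where $\rho=0$. Where $\rho>0$,
\begin{equation}\label{average}
|\na f_\rho(x)|\lesssim\rho(x)^{-1}\osc_{B_{\rho(x)}(x)}f.
\end{equation}

\subsection{Setup of the proof}
We may assume $\gamma:=q-\alpha>p$. Otherwise, replace $\alpha$ on $Q_{2R}$ by a number slightly less than $q-p$; by \eqref{range} the condition $q<q_*$ persists. We have $q-p<\frac{p-1}{n-1}<\frac{2p}n$. The parabolic Sobolev inequality gives $u\in L^{\delta p(n+2)/n}(Q_{2R})$. Hence $u\in L^{(\delta q')'}(Q_{2R})\subset L^q(Q_{2R})$ if $\delta_0$ is close to $1$, and the right side in Theorem~\ref{main} is finite.

Put $b=\mathcal A(z,\na u)-|F|^{p-2}F-a|F|^{q-2}F$ in $Q_{7R/4}$ and $b=0$ elsewhere. Replace $u$ by the product of $u-u_0$ with a cut-off in $C_0^\infty(Q_{2R})$ that equals $1$ on $Q_{7R/4}$. Extend $a$ from $Q_{2R}$ to a bounded nonnegative function satisfying \eqref{holder}. Then $E=H(z,|\na u|)+H^*(z,|b|)$ has compact support, $E^\delta\in L^1$, and
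\begin{equation}\label{coercive}
u_t=\dv b,\qquad b\cdot\na u\ge cE-CH(z,|F|)\qquad\text{in }Q_{7R/4}.
\end{equation}
We may assume $E\not\equiv0$.

For $\vt\in(0,1)$ and $\eta>0$ put $\sigma=\vt^2$ and
\[
\La=\la^p,\quad K=\la^\eta,\quad r=\la^{-\frac{q-p}\alpha},\quad \tau=\la^{-\frac{q-p}\beta},\quad \Gamma=K^5/\tau,\quad h=\Gamma^{-1/\gamma}.
\]
The condition $q<q_*$ says exactly that $\tau^{1-n/\gamma}r^{n-1}\la^{p-1}$ is a positive power of $\la$. It also gives $\frac1\beta(1-\frac np)<\frac{p-n}{q-p}$, so $\La\tau$ is a positive power of $\la$. We can therefore fix $\vt$ close to $1$, and then $\eta$ small, so that $\sigma p>n$, $\sigma q'>1$ and
\begin{gather}
\Gamma^{-1}h^{-n}r^{n-\vt}(\La/K)^{\sigma-\vt/p}\ge K^2,\label{gap}\\
K^{3q+2}\Gamma\le\La,\qquad \Gamma^{1-1/\vt}\le K^{-2q-1},\qquad h^{1-\alpha/q}+\tau\le K^{-2}.\label{param}
\end{gather}
A number $\ep\in(0,\frac1{2q})$ will be fixed at the end. Constants written $c$, $C$ or $\lesssim$ do not depend on it. The number $\delta_0\ge\vt$ is chosen last, and satisfies $p(1-\delta_0)<\eta\ep$.

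Define
\[
\varrho(x,t)=r+\inf_y\big(a(y,t)^{1/\alpha}+|x-y|\big),\qquad \ell=\tfrac1{100}\min\{\varrho,h(\varrho/h)^{\alpha/q}\}.
\]
Then $\varrho$ and $100\ell$ are $1$-Lipschitz in $x$, and $\varrho^\alpha\approx a+r^\alpha$. A \emph{small ball} is a set $B_\rho(x)\times\{t\}$ with $\rho\le4\ell(x,t)$. A \emph{short interval} is a set $\{x\}\times J$ with $J$ an interval of length at most $4\tau$. As $\tau^\beta=r^\alpha$, both $\varrho$ and $\ell$ are comparable to constants on each of these sets.

Let $H_1,H_1^*$ be defined like $H,H^*$ with $\varrho^\alpha$ in place of $a$, and let
\[
H_0(z,s)=s^p+\varrho^\alpha s^p\min\{s,\la\}^{q-p}.
\]
Since $r^\alpha\la^{q-p}=1$, we have $H_0\lesssim H$ and $H_1^*\lesssim H^*$. Moreover $H_0=H_1$ whenever $H_0\le\La$. Young's inequality and scaling give
\begin{equation}\label{young}
ss'\lesssim H_1(s)+H_1(s)^{1/q}H_1^*(s')^{1/q'}.
\end{equation}

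Fix a $C^1$ cut-off $0\le\vp\le1$, supported in $Q_{3R/2}$, with $\vp=1$ on $Q_R$, $|\na\vp|\lesssim\vp^{1/q'}/R$ and $|\vp_t|\lesssim R^{-2}$. Put $\vp^+=\vp+1/K$.

\subsection{Auxiliary lemmas}
Take an even $\kappa_0\in C_0^\infty(-1,1)$ with $\int\kappa_0=1$ and $\int t^2\kappa_0=0$. Let $\kappa_1=\kappa_0'$ and $\kappa_2(t)=\int_{-1}^ts\kappa_0(s)\,ds$. Both lie in $C_0^\infty(-1,1)$ and have mean zero. Write $\kappa*_sf$ for the convolution in time with $s^{-1}\kappa(t/s)$, and set
\begin{align*}
\bU f&=(\kappa_0*_\tau f,\ \kappa_1*_\tau f,\ \kappa_1'*_sf,\ \kappa_2'*_sf),\\
\bB f&=(\kappa_0*_\tau f,\ 0,\ \kappa_2*_sf,\ -\kappa_1*_sf),\\
\tilde\bB f&=(0,\ \kappa_0*_\tau f,\ \tfrac s\tau\kappa_1*_sf,\ \tfrac s\tau\kappa_2*_sf).
\end{align*}
The last two entries are regarded as elements of $L^2((0,\tau),ds/s)$. Thus these maps take values in a Hilbert space, with inner product $\langle\cdot,\cdot\rangle$. Note that $|\tilde\bB f|\le|\bB f|$. Put $Sf=|\bU f|+|\bB f|$. For $y=(y_0,y_1,y_2,y_3)$ let $\tilde y=(0,y_1,y_2,y_3)$, and define
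\begin{gather*}
\bu=\bU u,\qquad \bar u=\kappa_0*_\tau u,\qquad \bb=\bB b+\sqrt\ep\,\tilde\bB b,\\
\mQ(y)=\tau^{-1}(y_0\cdot y_1+\sqrt\ep\,|\tilde y|^2).
\end{gather*}
The first two entries of $\bu$ are $\bar u$ and $\tau\bar u_t$.

Let $\|f\|_*$ be the essential supremum of the mean oscillations of $f$ over small balls and short intervals. Let $M_x$ and $M_t$ be the noncentered maximal operators over small balls and over short intervals. By \eqref{param}, $\|\log\vp^+\|_*=o(1)$.

\begin{lemma}\label{weights}
There exist $c_0,C_0$ such that, if $\|\log\varpi\|_*\le c_0$, then $M_x$, $M_t$ and $S$ have norm at most $C_0$ on $L^m(\varpi)$ for $1/\vt\le m\le q$. Moreover
\begin{equation}\label{modular}
\iint\Phi(Sf)^s\varpi\lesssim\iint\Phi(|f|)^s\varpi,\qquad \Phi\in\{H_0,H_1,H_1^*\},\quad \vt\le s\le1.
\end{equation}
For $M_t$ and $S$ only the oscillation on short intervals matters.
\end{lemma}
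\begin{proof}
By the John--Nirenberg inequality, a weight whose logarithm has small BMO norm is an $A_m$ weight with characteristic at most $2$. For such weights, the Hardy--Littlewood operator and the Littlewood--Paley function of a mean zero kernel in $C_0^\infty$ are uniformly bounded on weighted $L^m$; see \cite[Chapters IV and V]{GR}. Our operators have range $O(\ell)$ or $O(\tau)$. So we restrict $\log\varpi$ to balls or intervals of that size with bounded overlap, extend it from each of them by reflection, and sum.

By locality the bounds persist if $\varpi$ is multiplied by a fixed power of $\varrho$. Each $\Phi^s$ is comparable to an expression built by sums and minima from such weighted powers. For a minimum, split $f$ according to which term is smaller. This gives \eqref{modular}.
\end{proof}

In particular, for a.e.\ $t$ the map $\bu(\cdot,t)$ lies in $W^{1,\delta p}$ and is continuous. All statements on time-slices below refer to a.e.\ $t$.

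\begin{lemma}\label{identities}
If $f\in L^m(\RR)$ and $g\in L^{m'}(\RR)$ with $1<m<\infty$, then
\begin{equation}\label{reproduce}
\int_\RR\langle\bB f,\bU g\rangle\,dt=\int_\RR f\cdot g\,dt.
\end{equation}
On the slices of $Q_{12R/7}$ we have $\tu=\tau\dv\tilde\bB b$. If $\phi\ge0$ is Lipschitz with compact support in such a slice and $\mathbf m=\int\phi\bu/\int\phi$, then
\begin{equation}\label{skew}
-\int\langle\bb\na\phi,\mathbf m\rangle\,dx=\mQ(\mathbf m)\int\phi\,dx.
\end{equation}
\end{lemma}
\begin{proof}
We have $\hat\kappa_2(\xi)=\hat\kappa_0'(\xi)/\xi$. Hence the Fourier multiplier of the left side of \eqref{reproduce} is $\hat\kappa_0(\tau\xi)^2-\int_0^\tau\partial_s[\hat\kappa_0(s\xi)^2]\,ds=1$.

By \eqref{coercive}, $\dv(\kappa*_sb)=s^{-1}\kappa'*_su$. This gives $\tu=\tau\dv\tilde\bB b$ and
\[
-\int(\bB b)\na\phi=\big(\tau^{-1}\mathbf m_1,\ 0,\ s^{-1}\mathbf m_3,\ -s^{-1}\mathbf m_2\big)\int\phi .
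\]
In the inner product with $\mathbf m$ the last two entries cancel for each $s$.
\end{proof}

\section{Caccioppoli inequality on time-slices}
\subsection{Construction of the weight}
With $A=4C_0$, define $W>0$ by
\[
W^\sigma=\sum_{j\ge0}A^{-j}(M_x+M_t)^j\big[(E+H_0(|\na\bu|)+H_1^*(|\bB b|))^\sigma\big].
\]
Then $(M_x+M_t)W^\sigma\le AW^\sigma$ everywhere. That is, $W^\sigma$ is an $A_1$ weight on small balls and short intervals. By Lemma~\ref{weights},
\begin{equation}\label{Wbound}
\iint W^s\varpi\lesssim\iint E^s\varpi\qquad\text{if }\vt\le s\le1,\ \|\log\varpi\|_*\le c_0.
\end{equation}
Let $\overline W$ be given by $\overline W(x,t)^\sigma=\fint_{B_{\ell(x,t)}(x)}W(y,t)^\sigma dy$, and put
\begin{gather*}
X=H_0^{-1}(W),\qquad Z=(H_1^*)^{-1}(W),\qquad g=H_0^{-1}(\overline W),\\
v=(\ell g)_\ell,\qquad \hat g=g+1/h,\qquad \hat v=v+\ell/h.
\end{gather*}
Thus $|\na\bu|\le X$ and $|\bb|\le2Z$. The function $g$ is continuous in $x$ and comparable to a constant on small balls. We have $g\lesssim X$, $v\approx\ell g$ and $|\na v|\lesssim g$.

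Since $H_0(s)/s^p$ and $H_1^*(s)/s^{q'}$ are nondecreasing, the $A_1$ property of $W^\sigma$ has two consequences. First, $X$, $g$ and $v$ are $A_1$ weights on short intervals; for $g$, compare $\overline W^\sigma$ with the mean over a ball of fixed radius. Second, by Morrey's inequality with exponent $\sigma p>n$, on a small ball $B$ of radius $\rho$,
\begin{equation}\label{morrey}
\fint_BZ\lesssim\inf_BZ,\qquad \osc_Bf\lesssim\rho\inf_BX\quad\text{whenever }|\na f|\lesssim X.
\end{equation}

On each slice let $D(x,y)$ be the infimum of $\int\hat g\,ds$ over paths from $x$ to $y$. This is a complete geodesic metric. By \eqref{average} and \eqref{morrey}, $|\na f|\lesssim X$ implies $|\na f_\ell|\lesssim g$ and $|f-f_\ell|\lesssim v$. Hence
\begin{equation}\label{Dlip}
|f(x)-f(y)|+\hat v(y)\lesssim D(x,y)+\hat v(x).
\end{equation}
We measure concentration of energy by the potential
\[
V(x,t)=\int\frac{d\mu_x(y)}{(\hat v(x)+D(x,y))^\vt},\qquad
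d\mu_x(y)=\Big(1+\frac{\varrho(x)+|x-y|}h\Big)^{-n-2}\frac{W(y)^\sigma}{\Gamma h^n}\,dy .
\]

To measure the size of $\bu$, we use $\mM f(t)=\sup_{J\ni t}e^{-A'|J|/\tau}\fint_J|f|$, where $J$ runs over all intervals. Chaining short intervals shows that $\fint_J|f|\le C^jM_t^jf(t)$ if $t\in J$ and $|J|\le j\tau$. So we can fix $A'$ such that $\mM X\lesssim X$ and $\mM$ is bounded on the spaces $L^2(\varpi)$ of Lemma~\ref{weights}. Set
\[
\tilde Y=\mM|\tu|,\qquad Y_0=\max\{|\bar u|,\tilde Y\},\qquad Y=\max\{Y_0,v\}.
\]
Then $|\bu|\le2Y$ and $|\na Y|\lesssim X+\mM X\lesssim X$. By \eqref{morrey}, $\osc_BY\lesssim\inf_Bv$, so $Y$ is comparable to a constant on small balls. Finally, let
\[
\Theta=\max\{1,\ Y/K,\ V,\ KW/\La\}.
\]

\begin{lemma}\label{bmo}
We have $\|\log\Theta\|_*\lesssim1$. The mean oscillation of $\log\max\{K,Y_0\}$ on short intervals is also bounded.
\end{lemma}
\begin{proof}
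Bounded mean oscillation is preserved by finite maxima, and it holds for logarithms of $A_2$ weights. This covers $W$ and $v$. On small balls $Y$ and $V$ are comparable to constants. It remains to consider $Y_0$ and $V$ on a short interval $J$.

On $J$, the function $\tilde Y$ is comparable to a constant plus the Hardy--Littlewood maximal function of $|\tu|\one_{3J}$. The square root of a maximal function is an $A_1$ weight with an absolute constant \cite{CR}. Since $\osc_J\bar u\le\tau^{-1}\int_J|\tu|\lesssim\inf_J\tilde Y$, the claim for $Y_0$ follows.

Sums and infima of $A_1$ weights keep the $A_1$ constant. So $\hat v(x)+D(x,y)$ is an $A_1$ weight on $J$. The integrand $k_y(t)$ in $V=\int k_y\,dy$ is therefore comparable to a quotient of $A_1$ weights, and is an $A_2$ weight uniformly in $y$. The harmonic mean is superadditive, so
\[
\Big(\fint_JV^{-1}\Big)^{-1}\ge\int\Big(\fint_Jk_y^{-1}\Big)^{-1}dy\gtrsim\fint_JV.\qedhere
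\]
\end{proof}

The next lemma is where the full gap condition \eqref{gap} enters.

\begin{lemma}\label{level}
If $V\le K$, then $H_0(\min\{g,K^3/\ell\})\le\La/K$.
\end{lemma}
\begin{proof}
If $\varrho\ge h$, then $H_1(1/\ell)\lesssim\Gamma$, and the claim follows from \eqref{param}. Let $\varrho<h$ and suppose $\overline W>\La/K$. As $H_0(1/h)\le2\Gamma$, we have $g\ge1/h$. So $\hat v(x)+D(x,y)\lesssim\ell g\le\ell\,\overline W^{1/p}$ for $y\in B_\ell(x)$. Since $\ell\gtrsim r$, \eqref{gap} yields
\[
V\gtrsim\Gamma^{-1}h^{-n}\ell^{n-\vt}\overline W^{\sigma-\vt/p}\gtrsim K^2,
\]
a contradiction.
\end{proof}

\subsection{Covering of the concentration set}
Let $C_\nu$ be the closed cubes of side $2h$ with centers $x_\nu\in h\mathbb Z^n$. Let $\phi_\nu$ be a subordinate partition of unity with $|\na\phi_\nu|\lesssim1/h$. Put $\mu_\nu=\mu_{x_\nu}$ and $\rho_\nu=\mu_\nu(\RR^n)^{1/\vt}$. Note that $\mu_x\approx\mu_\nu$ for $x\in C_\nu$.

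\begin{lemma}\label{balls}
There exists $c_1\in(0,1)$ with the following property. Fix a slice, $\theta\ge1$ and $\nu$. There are finitely many $D$-balls $B_{\nu j}$, with centers $y_{\nu j}$ and radii $s_{\nu j}$, and Lipschitz functions $\chi_{\nu j}\ge0$ supported in $B_{\nu j}$, such that:
\begin{enumerate}
\item[(C1)] $\chi_\nu:=\sum_j\chi_{\nu j}\le1$, with equality on $C_\nu\cap\{V\ge\theta\}$;
\item[(C2)] $|\na\chi_{\nu j}|\lesssim s_{\nu j}^{-1}\hat g\one_{A_{\nu j}}$, where the sets $A_{\nu j}\subset B_{\nu j}\cap\{\chi_\nu<1\}$ are disjoint in $j$;
\item[(C3)] $\hat v\lesssim s_{\nu j}\lesssim\rho_\nu$ on $B_{\nu j}$, and $V\ge c_1\theta$ on $C_\nu\cap B_{\nu j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
All balls in this proof are closed $D$-balls. Let $P=C_\nu\cap\{V\ge\theta\}$, which we may assume is nonempty. For $P'\subset P$, let $\mathcal H(P')$ be the infimum of $\sum s_i$ over finite covers of $P'$ by balls $B(y_i,s_i)$ with $y_i\in P$ and $s_i\ge\hat v(y_i)$. Take such a cover of $P$ with $\sum s_i\le\mathcal H(P)+\frac12\inf_P\hat v$. Any subfamily $\mathcal F$ may be replaced by another cover of its part of $P$. Therefore
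\begin{equation}\label{packing}
\sum_{i\in\mathcal F}s_i\le2\mathcal H\Big(P\cap\bigcup_{i\in\mathcal F}B(y_i,s_i)\Big).
\end{equation}

In a geodesic space, two intersecting balls lie in a ball whose radius is the sum of their radii. Merge balls in this way until they are disjoint. Dilate all radii by a common factor until two balls touch, and merge again. Continue until the product of the dilation factors is $e$. There are finitely many stages. To a ball with center $y$ that grows from radius $s'$ to $s$ during one stage, associate $B_{\nu j}=B(y,s)$ and
\[
\chi_{\nu j}=\Big(\log\frac s{\max\{s',D(\cdot,y)\}}\Big)_+,\qquad A_{\nu j}=\{s'<D(\cdot,y)<s\}.
\]
This gives (C1) and (C2). Each $B_{\nu j}$ contains an initial ball of no greater radius, so $\hat v\lesssim s_{\nu j}$ on it by \eqref{Dlip}.

Let $B$ be a final ball, $\rho$ its radius, and $x\in B$. The rest of (C3) follows once we show that
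\[
U:=\int(\rho+D(x,y))^{-\vt}d\mu_\nu(y)\gtrsim\theta.
\]
We may assume that $U/\theta$ is small. Let $\mu'$ be the restriction of $\mu_\nu$ to $B(x,4\rho)$, so that $\mu'(\RR^n)\lesssim\rho^\vt U$. For $y\in P\cap B$, the complement of $B(x,4\rho)$ contributes at most $CU\le\theta/2$ to $V(y)$. Summing over the radii $s=2^i\hat v(y)\lesssim\rho$, $i\ge0$, we get
\[
\theta\lesssim\sum_ss^{-\vt}\mu'(B(y,s))\lesssim\rho^{1-\vt}\max_s\frac{\mu'(B(y,s))}s.
\]
The $5r$-covering lemma now gives $\mathcal H(P\cap B)\lesssim\rho^{1-\vt}\mu'(\RR^n)/\theta\lesssim\rho U/\theta$. On the other hand, $\rho\lesssim\mathcal H(P\cap B)$ by \eqref{packing}.
\end{proof}

We write $\chi=\sum_\nu\phi_\nu\chi_\nu$. Thus $\chi=1$ where $V\ge\theta$, and $\chi=0$ where $V<c_1\theta$.

\subsection{Estimates on the bad set}
Since $H_0(1/\ell)\ge\Gamma$ and $H_0(v/\ell)\lesssim W$, we have $v^p\lesssim W/\Gamma$ wherever $v>1$. Fix $c_2\le1$ such that $v\le1$ where $W<c_2\Gamma$. Define
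\begin{gather*}
\mN'=\{V\ge c_1\},\qquad \mN=\mN'\cup\{W\ge c_2\Gamma\},\\
\fn=K^4\tau^{-1}\one_\mN+K^2h^{-1}Z\one_{\mN'}.
\end{gather*}

\begin{lemma}\label{negligible}
If $\delta_0$ is close enough to $1$, then
\[
\iint\fn+\frac{K^2}\tau\iint\Big(v\one_{\{v>1\}}+\sum_\nu\rho_\nu\one_{C_\nu}\Big)=o(1).
\]
\end{lemma}
\begin{proof}
We have $D(x,y)\ge|x-y|/h$. So $(1+\varrho/h)V$ and $\mu_x(\RR^n)$ are bounded by $\Gamma^{-1}$ times a convolution of $W^\sigma$ with a kernel of bounded $L^1$ norm. By \eqref{Wbound} their norms in $L^{1/\vt}$ are at most $C_u/\Gamma$. Hence
\[
\iint_{\mN'}(1+\varrho/h)+\iint\sum_\nu\rho_\nu\one_{C_\nu}\le C_u\Gamma^{-1/\vt},\qquad
|\mN|+\iint_{\{v>1\}}v\le C_u\Gamma^{-\delta}.
\]
As $K^4\tau^{-1}\Gamma^{-\delta}=K^{-1}\Gamma^{1-\delta}=o(1)$, only the second term of $\fn$ remains.

Let $L_0=H_1(K^2/h)\lesssim K^{2q}\Gamma(1+\varrho/h)$. Then $L_0\le C_u\la^C$, and $\iint_{\mN'}L_0\le C_u/K$ by \eqref{param}. With $m=(\delta q')'$, \eqref{young} and H\"older's inequality give
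\[
\iint_{\mN'}K^2h^{-1}Z\le C_uK^{-1}+C_u\big(K^{-1}\la^{C(m/q-1)}\big)^{1/m}.
\]
This is $o(1)$ for $\delta$ close to $1$, since then $m$ is close to $q$.
\end{proof}

We also need a crude bound for the high frequencies of $u$ in time.

\begin{lemma}\label{high}
For $K/4\le k\le K^2$ we have
\[
k\iint_{Q_{5R/3}}(|\tu|-k)_+\le C_u\tau\La^{1-\delta}.
\]
\end{lemma}
\begin{proof}
Let $T(y)=\min\{(|y|-k/4)_+,k/4\}\,y/|y|$. This map has a bounded Lipschitz constant. Considering the cases $s\le k/4$ and $s>k/4$, we see that
\begin{equation}\label{T}
\langle y,T(y')\rangle\ge\tfrac k4(|y|-k)_+-ks\one_{\{s>k/4\}}\qquad\text{if }|y-y'|\le s.
\end{equation}
On a slice, apply Lemma~\ref{balls} with $\theta=1$ and put
\[
\mathbf T=(T(\tu))_\ell,\qquad \mathbf w=\mathbf T-\sum_{\nu,j}\phi_\nu\chi_{\nu j}\big(\mathbf T-\mathbf T(y_{\nu j})\big).
\]
By \eqref{Dlip} and (C3), $\mathbf w(x)$ is an average of values $T(y')$ with $|y'-\tu(x)|\lesssim v+\sum_\nu\rho_\nu\one_{C_\nu}$. So \eqref{T} gives
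\[
\langle\tu,\mathbf w\rangle\ge\tfrac k4(|\tu|-k)_+-CK^2\Big(v\one_{\{v>1\}}+\sum_\nu\rho_\nu\one_{C_\nu}\Big).
\]
Next, $|\na\mathbf T|\lesssim\min\{g,k/\ell\}$, and $|\mathbf T-\mathbf T(y_{\nu j})|\lesssim\min\{k,s_{\nu j}\}$ on $B_{\nu j}$. Thus (C1)--(C3) yield
\[
|\na\mathbf w|\lesssim\min\{g,k/\ell\}\one_{\{V<1\}}+kh^{-1}\one_{\mN'},\qquad |\mathbf w|\lesssim M_x|\bu|+k\one_{\mN'}.
\]
By Lemma~\ref{level} and \eqref{young}, $Z|\na\mathbf w|\lesssim\min\{W,\La^{1/q}W^{1/q'}\}+\fn\le\La^{1-\delta}W^\delta+\fn$.

Test $\tu=\tau\dv\tilde\bB b$ with $\mathbf w$ times a fixed spatial cut-off between $B_{5R/3}$ and $B_{12R/7}$. Insert the above bounds and integrate in time. The claim follows from \eqref{Wbound}, Lemma~\ref{negligible} and $\iint|\bB b|M_x|\bu|\le C_u$. The last bound holds because $b\in L^{\delta q'}$ and $u\in L^{(\delta q')'}$.
\end{proof}

\subsection{Time-slice estimate}
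Let $\psi_0(s)=\min\{1,(2-s)_+\}$. For $1\le\theta\le K$ put $k=K\theta$ and
\begin{align*}
\mathcal D_\theta&=W\min\{\Theta/\theta,\theta/\Theta\}^{1/q},\\
\mathcal R_\theta&=\psi_0(|\bar u|/k)\,\bar u\cdot\bar u_t+\frac{\sqrt\ep}\tau|\tu|^2\one_{\{Y_0\le k\}}-\frac{Ck}\tau|\tu|\one_{\{\tilde Y>k,\ |\bar u|\le Ck\}}.
\end{align*}

\begin{lemma}\label{slice}
If $C$ is large enough, then for a.e.\ $t$ and all $\theta\in[1,K]$,
\[
\int_{\{\Theta\le\theta\}}\vp\langle\bb,\na\bu\rangle+\int\vp\mathcal R_\theta
\le C\int(\vp^+\mathcal D_\theta+\fn)+C\int_{\{\Theta\le C\theta\}}Z|\bu||\na\vp|.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the cut-off.} Put
\[
L=\theta\La/K,\quad G=\overline{\{W\le L\}},\quad d=\min\{\ell,\dist(\cdot,G)\},\quad X_L=H_0^{-1}(\min\{W,L\}).
\]
The $A_1$ property gives $W\lesssim L$ a.e.\ on $G$. Let $\mathcal T=\{Y\le C_1k,\ V\le\theta\}$ with a large constant $C_1$. On $\mathcal T$ we have $\ell g\le K^3$, so $\overline W\le L$ by Lemma~\ref{level}. Consequently
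\begin{equation}\label{regular}
\inf_{B_{2\rho}(x)}W\le\min\{W(x),L\}\qquad\text{for }x\in\mathcal T,\ d(x)\le\rho\le\ell(x),\ \rho>0.
\end{equation}
By \eqref{average} and \eqref{morrey}, the function $Y_d$ is locally Lipschitz, $Y_d\approx Y$ and $|Y_d-Y|\lesssim v$. By \eqref{regular}, $g+|\na Y_d|\lesssim X_L$ a.e.\ on $\mathcal T$.

With $\chi$ from Lemma~\ref{balls}, define
\[
\psi=\psi_0(Y_d/k),\qquad \omega=\psi(1-\chi).
\]
Then $\{\omega>0\}\subset\mathcal T$, and $\omega=1$ on $\{\Theta<c_1\theta\}$. On the rest of $\mathcal T$ we have $\Theta/\theta\approx\max\{1,W/L\}$. Thus \eqref{young} gives
\begin{equation}\label{transition}
ZX_L\lesssim\mathcal D_\theta\approx W\min\{1,L/W\}^{1/q}\qquad\text{on }\mathcal T\cap\{\Theta\ge c_1\theta\}.
\end{equation}
We estimate $\mathrm I=-\int\langle\bb\na(\vp\omega),\bu\rangle$ from above and from below.

\emph{Step 2: the upper bound.} With $\xi_{\nu j}=\vp\phi_\nu\chi_{\nu j}$,
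\[
\na(\vp\omega)=\omega\na\vp+\psi\chi\na\vp+\vp(1-\chi)\na\psi-\psi\sum_{\nu,j}\na\xi_{\nu j}.
\]
Recall that $|\bu|\lesssim k$ where $\psi>0$. Consider the first term. Where $\omega>0$ and $W\le L$ we have $\Theta\le C\theta$. Where $\omega>0$ and $W>L$, \eqref{param} gives $|\bu||\na\vp|\le X_L/K\le\vp^+X_L$, and \eqref{transition} applies. The second term contributes at most $C\int\fn$. The third contributes at most $C\int\vp\mathcal D_\theta$ by \eqref{transition}.

For the sum, let $\mathbf m$ be the $\xi_{\nu j}$-weighted mean of $\bu$. If $s_{\nu j}\ge k$, or if $\psi=0$ on $B_{\nu j}$, put $c_{\nu j}=0$. Otherwise let $c_{\nu j}$ be a positive value of $\psi$ on $B_{\nu j}$. In the latter case, \eqref{Dlip} and (C3) show that $\bu$ and $Y_d$ oscillate by at most $Cs_{\nu j}$ on $B_{\nu j}$, and $Y\le C_1k$ there. In both cases
\[
|\psi\bu-c_{\nu j}\mathbf m|\lesssim\min\{k,s_{\nu j}\}\one_{\{Y\le C_1k\}}\quad\text{on }B_{\nu j},\qquad c_{\nu j}|\mQ(\mathbf m)|\lesssim k^2/\tau.
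\]
By \eqref{skew} and (C2),
\begin{align*}
\Big|\int\langle\bb\na\xi_{\nu j},\psi\bu\rangle\Big|
&\le\Big|\int\langle\bb\na\xi_{\nu j},\psi\bu-c_{\nu j}\mathbf m\rangle\Big|+c_{\nu j}|\mQ(\mathbf m)|\int\xi_{\nu j}\\
&\lesssim\int_{A_{\nu j}\cap\mathcal T}\vp\phi_\nu Z\hat g+\int_{C_\nu}\chi_{\nu j}\Big(\frac{kZ}h+\frac{k^2}\tau\Big).
\end{align*}
We sum, using (C1)--(C3) and \eqref{transition}. It follows that $|\mathrm I|$ is bounded by the right side in the lemma.

\emph{Step 3: the lower bound.} For $\varsigma>0$ let $d_\varsigma=\min\{\ell,d+\varsigma\}$. Take a Whitney partition of unity $\{\pi_i\}$ subordinate to balls $B_i=B_{d_\varsigma(x_i)/4}(x_i)$ of bounded overlap, with $|\na\pi_i|\lesssim1/d_\varsigma$. Put $\zeta_i=\vp\omega\pi_i$. Let $\mathbf m_i$ be the $\zeta_i$-weighted mean of $\bu$, and let $\bb_i=\fint_{B_i}\bb$. By \eqref{skew} and an integration by parts, $\mathrm I=\int\Psi_\varsigma$, where
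\[
\Psi_\varsigma=\sum_i\Big(\zeta_i\langle\bb_i,\na\bu\rangle-\langle(\bb-\bb_i)\na\zeta_i,\bu-\mathbf m_i\rangle+\zeta_i\mQ(\mathbf m_i)\Big).
\]
This function vanishes a.e.\ on $\{\vp\omega=0\}$. At points of $B_i$ with $\omega>0$, \eqref{morrey} and \eqref{regular} give
\[
|\bu-\mathbf m_i|\lesssim\min\{d_\varsigma X_L,k\},\qquad |\mathbf m_i|\lesssim k,\qquad |\bb_i|\lesssim\min\{Z,L/X_L\}.
\]
Moreover $|\na\chi_\nu|\lesssim1/\ell$ by (C2) and (C3), and $\ell|\na\vp|\le1/K$. Hence
\[
|\na\zeta_i|\lesssim\vp^+/d_\varsigma+\vp X_L/k+h^{-1}\one_{\mN'}.
\]
Outside $G$ we have $W>L\ge\Gamma$ and $X\le X_L(W/L)^{1/p}$. As $1/p\le1/q'$, \eqref{transition} shows that $|\Psi_\varsigma|\lesssim\vp^+\mathcal D_\theta+\fn$ there.

On $G$ the same bounds give $|\Psi_\varsigma|\lesssim L+\fn+K^4/\tau$. There $d_\varsigma\to0$ as $\varsigma\to0$, so $\Psi_\varsigma\to\vp\omega(\langle\bb,\na\bu\rangle+\mQ(\bu))$ at a.e.\ Lebesgue point of $\bb$. By dominated convergence,
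\[
\int_G\vp\omega\langle\bb,\na\bu\rangle+\int\vp\omega\mQ(\bu)\le\mathrm I+C\int(\vp^+\mathcal D_\theta+\fn).
\]

\emph{Step 4: removal of $\omega$.} Up to a null set, $\omega\one_G$ and $\one_{\{\Theta\le\theta\}}$ differ only where $\Theta\approx\theta$. There $|\langle\bb,\na\bu\rangle|\lesssim W\lesssim\mathcal D_\theta$.

Outside $\mN$ we have $\omega=\psi_0(Y_0/k)$, and this equals $\psi_0(|\bar u|/k)$ if $\tilde Y\le k$. Both $\omega$ and $\psi_0(|\bar u|/k)$ vanish where $|\bar u|>Ck$. Since $\tau|\bar u_t|\le|\tu|\le\tilde Y$, we conclude that $\omega\mQ(\bu)\ge\mathcal R_\theta-C\fn$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Put
\[
w=\Theta^{-\ep},\qquad \varpi=\vp^+w,\qquad \mathcal E=\iint\varpi E.
\]
Lemma~\ref{bmo} gives $\|\log\varpi\|_*\lesssim\ep$. For small $\ep$, \eqref{Wbound} then yields $\iint\varpi W\lesssim\mathcal E$. Since $w\le\min\{1,\La/(KE)\}^\ep$ and $K^{-\ep}\La^{1-\delta}$ is a negative power of $\la$, the number $\mathcal E$ is finite and
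\begin{equation}\label{tails}
K^{-1}\iint wE+\iint_{\{E>\La\}}wE+K^{-\ep}\iint_{\{E\le\La\}}E=o(1).
\end{equation}
We shall integrate Lemma~\ref{slice} in $t$, and over $\theta\in[1,K]$ against $d\mathfrak m=\ep\theta^{-1-\ep}d\theta$.

\subsection{The time derivative}
\begin{lemma}\label{time}
If $\ep$ is small, then
\[
\int_1^K\iint\vp\mathcal R_\theta\,dz\,d\mathfrak m\ge-CR^{-2}\iint|u|^2-o(1).
\]
\end{lemma}
\begin{proof}
The first term of $\mathcal R_\theta$ is $\partial_t\int_0^{|\bar u|}\psi_0(s/k)s\,ds$. It contributes at least $-CR^{-2}\iint|u|^2$.

Let $f=|\tu|$ and $w_0=\min\{K,\max\{1,Y_0/K\}\}^{-\ep}$. After integration in $\theta$, the other two terms contribute at least $\sqrt\ep\,\mathrm{II}-C\ep\,\mathrm{III}$, where
\[
\mathrm{II}=\frac1\tau\iint\vp(w_0-K^{-\ep})f^2,\qquad
\mathrm{III}=\frac1\tau\iint_{\{\tilde Y>K\}}\vp w_0f\min\{\tilde Y,K^2\}.
\]
It suffices to show that $\mathrm{III}\lesssim\mathrm{II}+o(1)$.

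In $Q_{5R/3}$ let $f_1=(\min\{f,K^2\}-K/4)_+$ and $f_2=(f-K^2)_+$, and extend both by zero. Lemma~\ref{high} gives
\begin{equation}\label{f12}
\iint(f_1^2+K^2f_2)\le C_u\tau\La^{1-\delta}\log K.
\end{equation}
By Morrey's inequality, $\int\sup_xf\,dt\le C_u$. Because of the exponential factor in $\mM$, the values of $f$ outside $Q_{5R/3}$ therefore contribute at most $1$ to $\tilde Y$ on $\supp\vp$. So $\tilde Y\le2\mM f_1+2\mM f_2$ on $\supp\vp\cap\{\tilde Y>K\}$, and there
\[
f\min\{\tilde Y,K^2\}\lesssim(\mM f_1)^2+K^2f_2+\min\{\mM f_2,K^2\}^2.
\]
We have $w_0\le(K/\min\{\mM f_2,K^2\})^\ep$, and $w_0=K^{-\ep}$ where $f_2>0$. By the weak type $(1,1)$ of $\mM$, the integral of the last two terms against $w_0$ is at most $CK^{2-\ep}\iint f_2$. By Lemma~\ref{bmo}, $\mM$ is bounded on $L^2(\vp^+w_0)$. Thus
\[
\mathrm{III}\lesssim\frac1\tau\iint(\vp^+w_0f_1^2+K^{2-\ep}f_2)\lesssim\mathrm{II}+\frac{K^{-\ep}}\tau\iint(f_1^2+K^2f_2).
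\]
The last term is $o(1)$ by \eqref{f12}.
\end{proof}

\subsection{The energy estimate}
\begin{proof}[Proof of Theorem~\ref{main}]
We have $\int\mathcal D_\theta\,d\mathfrak m\lesssim\ep wW$ and $\int\one_{\{\Theta\le C\theta\}}d\mathfrak m\lesssim w$. Young's inequality gives $Z|\bu||\na\vp|\le\ep\vp W+C_\ep H_1(|\bu|/R)$. By \eqref{modular} and $u\in L^q$,
\[
\iint H_1(|\bu|/R)\lesssim\iint H(|u|/R)+o(1).
\]
Let $\varpi_0=\vp(w-K^{-\ep})_+$. Where $\varpi_0>0$ we have $W\le\La$, and hence $|\langle\tilde\bB b,\na\bu\rangle|\lesssim W$. Lemmas~\ref{negligible}, \ref{slice} and \ref{time} therefore yield
\begin{equation}\label{upper}
\iint\varpi_0\langle\bB b,\bU\na u\rangle\le C\sqrt\ep\,\mathcal E+C_\ep\iint\Big(H\Big(\frac{|u|}R\Big)+\frac{|u|^2}{R^2}\Big)+o(1).
\end{equation}

We now compare the left side with $\mathcal E$. Let $\xi_1=\na u\one_{\{E\le\La\}}$ and $\xi_2=\na u-\xi_1$. Where $W\le\La$, we have $Zs\le\ep W+C_\ep H_0(s)$ for all $s\ge0$. For $s\le\la$ this is Young's inequality. For $s>\la$ it follows from $Zs\lesssim(s/\la)H_1(\la)\le H_0(s)$. By \eqref{modular} and \eqref{tails},
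\[
\iint\varpi_0|\langle\bB b,\bU\xi_2\rangle|\le C\ep\mathcal E+C_\ep\iint\varpi H_0(|\xi_2|)\le C\ep\mathcal E+o(1).
\]
Since $0\le\varpi-\varpi_0\le\min\{\varpi,2K^{-\ep}\}$ and $|\xi_1|\le\la$, we also have
\[
\iint(\varpi-\varpi_0)|\langle\bB b,\bU\xi_1\rangle|\le C\ep\mathcal E+C_\ep K^{-\ep}\iint H_1(|\xi_1|)\le C\ep\mathcal E+o(1).
\]

For complex $\zeta$ with $|\zeta|\le c/\ep$, consider
\[
\mathcal F(\zeta)=\iint\varpi^\zeta\langle\bB(\varpi^{1-\zeta}b),\bU\xi_1\rangle,
\]
with the pairing extended bilinearly. If $c$ is small, Lemma~\ref{weights} applies to the weights $\varpi^{1+m(\operatorname{Re}\zeta-1)}$. So the local operator $f\mapsto|\varpi^{\zeta-1}|S(\varpi^{1-\zeta}f)$ is uniformly bounded on $L^m(\varpi)$, and it satisfies \eqref{modular} by the same proof. By Young's inequality, the integrand in $\mathcal F(\zeta)$ has $L^1$ norm at most $C\mathcal E$. The theorems of Fubini and Morera show that $\mathcal F$ is holomorphic. The Schwarz lemma and \eqref{reproduce} give
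\[
\Big|\iint\varpi\big(\langle\bB b,\bU\xi_1\rangle-b\cdot\xi_1\big)\Big|=|\mathcal F(1)-\mathcal F(0)|\le C\ep\mathcal E.
\]
Finally, \eqref{coercive} and \eqref{tails} imply
\[
\iint\varpi\,b\cdot\xi_1\ge c\mathcal E-C\iint_{Q_{2R}}H(|F|)-o(1).
\]

Combine the last four estimates with \eqref{upper}. Fix $\ep=\ep(\mathit{data})$ so small that $C\sqrt\ep\,\mathcal E$ can be absorbed, and then fix $\delta_0$. We obtain
\[
\iint_{Q_R}wE\lesssim\iint_{Q_{2R}}\Big(H\Big(\frac{|u|}R\Big)+\frac{|u|^2}{R^2}+H(|F|)\Big)+o(1).
\]
Now $w=1$ outside $\mN\cup\{Y_0>K\}$. The measure of this set tends to zero, by Lemma~\ref{negligible} and $\iint Y_0^q\le C_u$. Fatou's lemma completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}
Apart from $H$, $H^*$ and $\gamma=q-\alpha>p$, the notation here is independent of the previous sections. Write $x=(x_1,x')$. All functions will be $1$-periodic in $x'$, and integrals are taken over one period. Let $A(z,\xi)=|\xi|^{p-2}\xi+a|\xi|^{q-2}\xi$. We construct $u$ and $b$ with
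\begin{equation}\label{goal}
u_t=\dv b,\qquad \iint H^*(|A(z,\na u)-b|)<\infty.
\end{equation}
Then $A(z,F)=A(z,\na u)-b$ defines a field $F$ with $H(|F|)\in L^1$, and \eqref{model} holds.

The pair $(u,b)$ is a sum of blocks indexed by all large integers $k$. Block $k$ is supported in $\{|x_1|\le R_{k-1},\ 2^{-k}<t<\frac32\,2^{-k}\}$, with $R_j$ as below. Each block has energy comparable to $1$, while the errors in \eqref{goal} are summable.

\subsection{Scales}
Put
\[
R_j=2^{-j^2},\qquad M_j=R_{j-1}/R_j,\qquad \ep_j=j^{-3},\qquad I_j=\ep_j^{q-1}R_{j-1}^{1-\gamma}.
\]
Let $m_j\approx R_jM_j^{1/q}$ be a power of $2$, and let $\tau_j=m_j/I_j$. We write $s_j\doteq R_j^c$ if $\log s_j/\log R_j\to c$. Thus $\tau_j\doteq R_j^\gamma$, and $I_{j+1}/I_j\approx M_j^{\gamma-1}$.

Fix $k$. Let $E_k$ consist of $1/m_k$ time intervals of length $\tau_k$, separated by gaps of length $\tau_k$, in the middle of the time range of the block. To obtain $E_{j+1}$, divide each component of $E_j$ into $m_j/m_{j+1}$ equal parts, and keep the concentric interval of length $\tau_{j+1}$ in each part. Then
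\[
|E_j|=1/I_j\qquad\text{for }j\ge k.
\]
Let $\zeta_j(t)=\min\{1,(2-\dist(t,E_j)/(\ep_j\tau_j))_+\}$, so that $\supp\zeta_{j+1}\subset E_j$. Let $\mathfrak s(t)$ take the values $1$ and $-1$ alternately on the components of $\supp\zeta_k$.

Put $h_k=I_k^{-1/(p-1)}$. For $j>k$ define $h_j$, $l_j$ and $r_j$ by
\[
h_j^{1-p}=R_j^{1-n}l_j^{n-p}=\ep_jI_{j-1},\qquad r_j^\alpha=(\ep_j\tau_j)^\beta.
\]
Then $h_j\doteq R_j^{\frac{\gamma-1}{p-1}}$, $l_j\doteq R_j^{\frac{\gamma-n}{p-n}}$ and $r_j\doteq R_j^{\gamma\beta/\alpha}$. In particular $l_j\ll h_j\ll R_j$ and $r_j\ll R_j$.

Let $\mu=\frac{\alpha+n-1}{q-1}<1$. For $d=\frac{p-n}{p-1}$, a direct computation gives $(l_j/R_j)^d(r_j/R_j)^{1-d-\mu}\doteq R_j^{c}$ with
\begin{equation}\label{exponent}
c=\frac{\gamma\beta(q-p)}{(p-1)(q-1)}\Big[\frac{n-1}\alpha+\frac1\beta\Big(1-\frac n\gamma\Big)-\frac{p-1}{q-p}\Big].
\end{equation}
This is positive because $q>q_*$. Fix $d\in(\frac{p-n}{p-1},1)$ for which the exponent is still positive.

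\subsection{Barriers and the coefficient}
Let $P_k(x)$ be odd in $x_1$, equal to $0$ for $0\le x_1\le R_k$, equal to $1$ for $x_1\ge R_k+h_k$, and affine in between. Put $\Sigma_k=\{R_k\le|x_1|\le R_k+h_k\}$.

For $j>k$, let $\mathcal C_j\subset[R_j,R_j+l_j]$ be a scaled copy of the symmetric Cantor set of dimension $d$. Let $\nu_j$ be its natural probability measure. Put $\Delta_j(x')=\dist(x',R_j\mathbb Z^{n-1})$ and $s=\min\{\Delta_j,h_j\}$. For $x_1>0$, let $P_j(x)$ be the mean of the distribution function of $\nu_j$ over $[x_1-s,x_1+s]$, and extend $P_j$ oddly in $x_1$.

The function $P_j$ is continuous. Its gradient is supported in $\Sigma_j=\{\dist(|x_1|,\mathcal C_j)\le s\}$, and $|\na P_j|\lesssim\nu_j([x_1-s,x_1+s])/s$ for $x_1>0$. Hence $\int|\na P_j|^pdx_1\lesssim(s^{-1}\min\{1,s/l_j\}^d)^{p-1}$. Since $d(p-1)>p-n>0$, integration in $x'$ gives
\begin{equation}\label{leak}
\int|\na P_j|^pdx\lesssim h_j^{1-p}+R_j^{1-n}l_j^{n-p}=2\ep_jI_{j-1}.
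\end{equation}

Define
\begin{align*}
u_1&=\mathfrak s\sum_{j\ge k}\zeta_j(P_{j+1}-P_j),&
b_1&=\mathfrak s\,e_1\sum_{j\ge k}\zeta_j'\int_{-\infty}^{x_1}(P_{j+1}-P_j)\,dy_1 .
\end{align*}
Then $|u_1|\le1$, $\partial_tu_1=\dv b_1$, and
\[
\mathfrak s\na u_1=-\zeta_k\na P_k+\sum_{j>k}(\zeta_{j-1}-\zeta_j)\na P_j.
\]
Let $\Sigma$ be the union of $\{x_1=0\}$ and of the sets $\Sigma_k\times\supp\zeta_k$ and $\Sigma_j\times\supp(\zeta_{j-1}-\zeta_j)$, $j>k$, from all blocks. Set
\[
a(x,t)=\inf_{(y,t')\in\Sigma}\big(|x-y|^\alpha+|t-t'|^\beta\big).
\]
This coefficient satisfies \eqref{holder} and $a\le|x_1|^\alpha$, and it vanishes where $\na u_1\ne0$. Other blocks are at time distance at least $2^{-k-2}$ from block $k$. So within block $k$,
\begin{equation}\label{alower}
a\ge\dist\Big(|x_1|,\bigcup_{i\ge k}[R_i-2h_i,R_i+2h_i]\Big)^\alpha.
\end{equation}
We call $\{||x_1|-R_i|\le2h_i\}$ the $i$th layer. By \eqref{leak}, the energy of $u_1$ outside $\Sigma_k$ is at most $C\sum_{j\ge k}\ep_j$.

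The terms of $b_1$ have disjoint time supports, of measure $\lesssim1/I_j$. By oddness, the $j$th term is bounded by $(R_j+2h_j-|x_1|)_+/(\ep_j\tau_j)$. Also $R_j/(\ep_j\tau_j)\le\ep_jI_j$. At a fixed time, its contribution to $\int H^*(|b_1|)\,dx$ is therefore at most a constant times
\[
h_j(h_jI_j/R_j)^{p'}+h_{j+1}(\ep_jI_j)^{p'}+I_j^{q'}R_j^{\frac{\gamma-1}{q-1}}\lesssim\ep_jI_j.
\]
The three terms come from the $j$th layer, from the later layers, and from the rest, where we used \eqref{alower}. Thus $\iint H^*(|b_1|)\lesssim\sum_{j\ge k}\ep_j$.

\subsection{The flux}
In $\Sigma_k$ we have $A(z,\na u_1)=-\mathfrak s\zeta_k^{p-1}I_ke_1$. We continue this flux through the barriers $\Sigma_j$ during the times $E_j$.

Let $B_k=e_1$. For $j>k$ we construct a divergence free field $B_j(x)$, which is $R_j$-periodic in $x'$. Fix a nonnegative $\phi\in C_0^\infty(\{|x'|<1\})$ with integral $1$. For $|x_1-R_j|\le R_j/8$, and $x'$ in the period cell centered at $0$, let
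\[
B_j=\Big(\frac{R_j}\rho\Big)^{n-1}\phi\Big(\frac{x'}\rho\Big)\Big(1,\frac{\rho'x'}\rho\Big),\qquad \rho(x_1)=\frac{\dist(x_1,\mathcal C_j)+r_j}4.
\]
For $x_1>0$ with $|x_1-R_j|\ge R_j/4$, let $B_j=e_1$. In the two remaining slabs, interpolate the first component linearly in $x_1$. Its mean in $x'$ stays equal to $1$, so a periodic Poisson equation in $x'$ supplies bounded transversal components with $\dv B_j=0$. Reflect to $x_1<0$ so that the first component is even and the others are odd.

For $t\in E_j$ we have $a\gtrsim\rho^\alpha$ in the tubes $\{\Delta_j\le\rho,\ |x_1-R_j|\le R_j/8\}$. Indeed, if $\dist(x_1,\mathcal C_j)\ge r_j$, then the distance to $\Sigma_j$ is $\gtrsim\rho$. Otherwise we use that $\supp(\zeta_{j-1}-\zeta_j)$ is at distance at least $\ep_j\tau_j$ from $E_j$. The other parts of $\Sigma$ give values $\gtrsim R_j^\alpha$.

The $s$-neighborhood of $\mathcal C_j$ has measure $\lesssim s+l_j^ds^{1-d}$. Summing over dyadic $s\ge r_j$ and using \eqref{exponent}, we find $\int\rho^{-\mu}dx_1\lesssim R_j^{1-\mu}$. Hence, for $t\in E_j$,
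\begin{equation}\label{tube}
\int_{|x_1-R_j|\le R_j/8}H^*(I_j|B_j|)\,dx\lesssim I_j(I_jR_j^{n-1})^{\frac1{q-1}}\int\rho^{-\mu}dx_1\lesssim\ep_jI_j.
\end{equation}

Let $\eta_j(x_1)=\eta(|x_1|/R_{j-1})$, where $\eta$ is a smooth cut-off with $\eta=1$ on $[0,\frac14]$ and $\eta=0$ on $[\frac12,\infty)$. Let $J_j=\mathfrak sI_j\one_{E_j}$ for $j\ge k$, and $J_{k-1}=0$. Define
\[
b_2=-\sum_{j\ge k}J_j(\eta_j-\eta_{j+1})B_j,\qquad u_2=-\sum_{j\ge k}\eta_j'\int_{-\infty}^t(J_j-J_{j-1})\,dt'.
\]
Summation by parts gives $\partial_tu_2=\dv b_2$. The remainder $\partial_1(J_j\eta_{j+1})$ tends to zero in distributions, because $\|J_j\eta_{j+1}\|_1\le R_j$.

By \eqref{alower} and \eqref{tube}, the integral of $H^*$ of the $j$th term of $b_2$ outside $\Sigma_k$ is at most
\[
C|E_j|\big(\ep_jI_j+I_j^{q'}R_{j-1}^{\frac{\gamma-1}{q-1}}\big)\lesssim\ep_j.
\]
These terms have bounded overlap. In $\Sigma_k$ we have $b_2=A(z,\na u_1)$, except for times of total measure $4\ep_k/I_k$. This exception costs at most $Ch_kI_k^{p'}\ep_k/I_k=C\ep_k$.

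The terms of $u_2$ are supported in disjoint slabs, which avoid all layers. The $j$th time integral is bounded by $m_j$ and vanishes outside a set of measure at most $1/I_{j-1}$. For $j=k$ this uses the alternation of $\mathfrak s$. So the $j$th term is bounded by $Cm_j/R_{j-1}\approx M_j^{-1/q'}$, and its energy is at most
\[
\frac C{I_{j-1}}\big(R_{j-1}^{1-p}+M_j^{1-q}R_{j-1}^{1-\gamma}\big)\lesssim\ep_j^{1-q}M_j^{-\alpha}\lesssim\ep_j.
\]

\subsection{Conclusion}
Let block $k$ be the pair $(u,b)=(u_1+u_2,b_1+b_2)$. It satisfies $u_t=\dv b$ and
\[
\iint H^*(|A(z,\na u)-b|)\lesssim\sum_{j\ge k}\ep_j\lesssim k^{-2},\qquad \iint H(|\na u|)\lesssim1.
\]
On $\Sigma_k\times E_k$ the energy density equals $h_k^{-p}$, and its integral is $2h_k^{1-p}|E_k|=2$.

Now sum over all large $k$. By H\"older's inequality, block $k$ contributes at most $C2^{-k(1-\delta)}$ to $\iint H(|\na u|)^\delta$. In the same way, the sums defining $u$, $\na u$ and $b$ converge in $L^1$. So \eqref{goal} holds, and $H(|\na u|)^\delta\in L^1$ for every $\delta<1$.

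The blocks are uniformly bounded and continuous in time with values in $L^2$, and their supports shrink to $\{x_1=0\}$. Hence $u\in L^\infty\cap C([-1,1];L^2)$. Finally, every neighborhood of the origin contains a fixed fraction of $\Sigma_k\times E_k$ for all large $k$, so the energy there is infinite. \qed

\end{document}
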